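\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\begin{center}
\LARGE\bf Exact acoustic torsion, Magnus field and phonon lensing in rotating Bose--Einstein condensates
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sound on an arbitrary barotropic flow is shown to propagate, with no approximation beyond linearization, by minimal coupling to a Riemann--Cartan spacetime whose torsion is the vorticity. Among traceless torsions with no time component, those that give the correct sound equations are exactly those that cancel the Magnus force in the autoparallel equation. This holds in any dimension, for unsteady flows and variable density. For a rotating two-dimensional condensate filling the plane, with bounded data, the geometry is teleparallel only for a uniform cloud in rigid rotation and dilation, and the Magnus force then cancels automatically. The geodesic deviation of phonons is computed exactly. On average it is diverging where the shear exceeds the gradient of the sound speed. Nevertheless, every nontrivial steady, subsonic, localized flow focuses some rays. We also give an exact vortex from which the Magnus field acting on phonons is completely expelled.
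\end{abstract}

\section{Introduction}

Garcia de Andrade \cite{GA} has proposed a teleparallel acoustic spacetime for a rotating two-dimensional Bose--Einstein condensate (BEC). His starting point was the observation of Zhang et al.\ \cite{Z} that the geodesic equation of the acoustic metric \cite{U} contains a Magnus force. He considered a potential flow plus a rigid rotation $\Omega$, with a constant conformal factor. He concluded that torsion cancels the Magnus force when the velocity potential $\phi$ obeys $\partial_1\partial_2\phi=\Omega/2$, and that torsion acts as a diverging lens. That torsion comes from a choice of tetrad and is not derived from the equations of sound.

Attempts at such a derivation use the trace of the torsion in a scalar wave equation. They assume either potential perturbations \cite{GA2} or special, slowly varying ones \cite{GA3}. The exact sound equations of Perez Bergliaffa et al.\ \cite{PB} need an extra vector field, which Liberati et al.\ \cite{LSTV} identify as an obstacle to a fully geometric description. The charged condensates of \cite{CLT} admit vorticity in the eikonal limit. Most recently, Furtado et al.\ \cite{F} found that an irrotational vortex needs no torsion, and stressed that the anholonomy of a tetrad has no invariant meaning.

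In this paper we derive the acoustic torsion from the linearized fluid equations, for every background flow. We find that the cancellation of the Magnus force needs no constraint on the flow, and that it is equivalent to the exactness of the geometric description. We then determine when the geometry is teleparallel. We also replace the diverging lens of \cite{GA} by an exact local criterion and a global focusing theorem. The latter extends to general smooth flows, at any subsonic speed, the focusing that Fischer and Visser \cite{FV} found at second order for the irrotational vortex.

Section 2 constructs the torsion and treats the Magnus force and teleparallelism. Section 3 deals with the curvature, the lens and the Magnus field felt by phonons. Section 4 discusses the scope of the results.

\section{Acoustic Riemann--Cartan and teleparallel geometry of rotating BEC}

In this section we first find all metric connections that reproduce the sound equations, and then study their autoparallels and their curvature. The background is any smooth solution, in $d\ge2$ space dimensions, of
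\begin{equation}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad Dv=-\nabla\big(h(\rho)+V\big),\qquad D=\partial_t+v\cdot\nabla ,
\label{euler}
\end{equation}
with $\rho>0$, $c^2=\rho h'(\rho)>0$ and a given external potential $V(t,x)$. A rotating BEC, averaged over its vortex lines, is described by the case $h\propto\rho$ \cite{CS}.

Put $u=\partial_t+v^j\partial_j$ and $\theta^j=dx^j-v^jdt$, so that $(dt,\theta^j)$ is dual to $(u,\partial_j)$. The acoustic metric is
\begin{equation}
g=\sigma\big(-c^2dt^2+\delta_{jk}\theta^j\theta^k\big),\qquad \sigma=(\rho/c)^{2/(d-1)},\qquad \sqrt{-g}=\sigma\rho .
\label{metric}
\end{equation}
A vector $Y$ is called spatial if $dt(Y)=0$. In any dimension we write $\omega\times Y$ for the spatial vector with components $Y^k(\partial_kv_j-\partial_jv_k)$.

We use the standard momentum form of the Euler equation \cite{CG}. The one-form $p=v_jdx^j-(h+V+\frac12|v|^2)dt$ satisfies
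\begin{equation}
dp(\partial_j,\partial_k)=\partial_jv_k-\partial_kv_j,\qquad dp(u,\partial_j)=Dv_j+\partial_j(h+V).
\label{dp}
\end{equation}
The Euler equation therefore says that $dp(u,Y)=0$ for all spatial $Y$. As sound field we take the perturbation $a=\delta p$. This one-form and its dual vector are
\begin{equation}
a=-\delta h\,dt+\delta v_j\theta^j,\qquad a^\sharp=\sigma^{-1}\big(c^{-2}\delta h\,u+\delta v\big).
\end{equation}
Since $\delta\rho=\rho\,\delta h/c^2$, we have $\sqrt{-g}\,a^\sharp=\delta(\rho u)$. The variation of $dp(u,Y)=0$ is $da(u,Y)+dp(\delta v,Y)=0$, and (\ref{dp}) gives $dp(\delta v,Y)=-a(\omega\times Y)$. The full linearization of (\ref{euler}) is thus
\begin{equation}
{\rm div}_g\,a^\sharp=0,\qquad da(u,Y)=a(\omega\times Y)\quad\hbox{for all spatial }Y .
\label{lin}
\end{equation}

Let $\tilde\nabla$ be a connection that preserves $g$, with torsion $T(X,Y)=\tilde\nabla_XY-\tilde\nabla_YX-[X,Y]$. Minimal coupling means writing the $\omega=0$ form of (\ref{lin}) with $\tilde\nabla$ in place of the Levi-Civita derivative:
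\begin{equation}
\tilde\nabla_\mu a^\mu=0,\qquad u^\mu\big(\tilde\nabla_\mu a_\nu-\tilde\nabla_\nu a_\mu\big)=0 .
\label{min}
\end{equation}
For $T=0$ and $a=d\phi$ this is Unruh's wave equation. We call $\tilde\nabla$ \emph{exact} if (\ref{min}) and (\ref{lin}) have the same local solutions. For any metric connection,
\begin{align}
\tilde\nabla_\mu a^\mu&={\rm div}_g\,a^\sharp+{\rm tr}\,T(\cdot,a^\sharp),\\
(\tilde\nabla_ua)(Y)-(\tilde\nabla_Ya)(u)&=da(u,Y)-a\big(T(u,Y)\big).
\end{align}
The linearized Euler system is symmetric hyperbolic, so a local solution can take any value at a given event. Hence $\tilde\nabla$ is exact if and only if
\begin{equation}
T\ \hbox{is traceless},\qquad T(u,Y)=\omega\times Y\quad\hbox{for all spatial }Y .
\label{exact}
\end{equation}

A metric connection is determined by its torsion, which can be prescribed freely. Condition (\ref{exact}) is solved by taking $T(\partial_j,\partial_k)=0$ for the remaining components. For $d=2$ the trace condition forces $T(\partial_1,\partial_2)$ to be parallel to $u$. Writing $T^t=dt\circ T$, the exact connections in two dimensions are then labelled by a single function $b$:
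\begin{equation}
c^2\,T^t=2b\,\theta^1\wedge\theta^2 .
\label{b}
\end{equation}

We turn to the autoparallels. Write the tangent vector as $X=\kappa(u+w)$, where $w=\dot x-v$ is the velocity relative to the fluid and the dot is $d/dt$. With $\nabla^g$ the Levi-Civita connection,
\[
g(\tilde\nabla_XX,\partial_j)=g(\nabla^g_XX,\partial_j)+g\big(T(\partial_j,X),X\big).
\]
The first term on the right is the Euler--Lagrange expression of $\frac12g(X,X)$, namely
\[
\kappa\frac{d}{dt}(\kappa\sigma w_j)-\kappa^2\Big[\tfrac12|w|^2\partial_j\sigma-\tfrac12\partial_j(\sigma c^2)-\sigma w_k\partial_jv_k\Big].
\]
Using $\ddot x=\dot w+Dv+w\cdot\nabla v$, we obtain the autoparallel equation
\begin{align}
\ddot x_j={}&Dv_j+(\omega\times w)_j+\frac{|w|^2\partial_j\sigma-\partial_j(\sigma c^2)}{2\sigma}-w_j\frac{d}{dt}\ln(\kappa\sigma)\nonumber\\
&-\sigma^{-1}g\big(T(\partial_j,u+w),u+w\big).
\end{align}
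The \emph{Magnus force} per unit mass is the part of $\ddot x$ that is perpendicular to $w$ and odd in $w$. It is the perpendicular part of
\begin{equation}
F_j=(\omega\times w)_j+w_k\,\theta^k\big(T(u,\partial_j)\big)+c^2\,T^t(\partial_j,w).
\label{F}
\end{equation}
For $T=0$ this is the force of \cite{Z}.

Suppose that $T$ is traceless and that $T^t=0$; the latter is also imposed in \cite{GA}. Then $MY=T(u,Y)$ defines a traceless spatial matrix, and $F=\omega\times w+M^{\top}w$. A linear map that sends every $w$ to a multiple of $w$ is a multiple of the identity. The map $w\mapsto F$ is traceless, so the Magnus force vanishes for all $w$ if and only if $F=0$. This means $MY=\omega\times Y$, which is (\ref{exact}). We have proved our main result.

\begin{theorem}
On any smooth barotropic flow in $d\ge2$ dimensions, a metric connection is exact if and only if it satisfies (\ref{exact}). If its torsion is traceless and $T^t=0$, the following are equivalent:

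(i) the Magnus force vanishes on every autoparallel;

(ii) the torsion equals the vorticity, $T(u,Y)=\omega\times Y$;

(iii) the minimally coupled equations (\ref{min}) are the full linearized fluid equations.

\noindent Such a connection always exists, and it is unique for $d=2$.
\end{theorem}

Being traceless, this torsion does not appear in the scalar wave equation used in \cite{GA2,GA3}.

From now on $d=2$ and $\omega=\partial_1v_2-\partial_2v_1$. By (\ref{euler}) the potential vorticity $q=\omega/\rho$ obeys $Dq=0$. For the exact connections, (\ref{F}) gives $F=-2b\,\hat z\times w$, so Theorem 1 singles out $b=0$.

The choice $b=-\omega/2$ is also useful. Its torsion is the totally antisymmetric tensor $q\,{\rm vol}_g$, and its autoparallels are the geodesics. Suppose that $q$ is constant and that $\delta q=0$, a condition preserved in time. Varying $dp=q\,\iota_{\rho u}(dt\wedge dx^1\wedge dx^2)$ gives $da=q\,\iota_{a^\sharp}{\rm vol}_g$, that is, $\tilde\nabla_{[\mu}a_{\nu]}=0$. Even $u$ then disappears from the equations, and the torsion acts as a topological mass. This is a curved-space counterpart of the Chern--Simons description of rotating shallow water \cite{T}.

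We now ask when an exact connection of the condensate is teleparallel, that is, flat. Choose units with $h=c^2=\rho$, so that $\sigma=c^2$. We identify plane vectors with complex numbers, put $z=x^1+ix^2$ and $\theta=\theta^1+i\theta^2$, and define
\begin{equation}
\Theta=\nabla\cdot v,\qquad \mu=v_z=\tfrac12(\Theta+i\omega),\qquad s=v_{\bar z},\qquad G=2c_{\bar z}.
\end{equation}
Thus $G$ is the gradient of $c$, and the traceless strain rate has eigenvalues $\pm|s|$. The rules of calculation are
\begin{equation}
df=Df\,dt+f_z\theta+f_{\bar z}\bar\theta,\qquad d\theta=dt\wedge(\mu\theta+s\bar\theta),\qquad Dc=-\tfrac12\Theta c ,
\label{rules}
\end{equation}
the last being the continuity equation. The orthonormal coframe $e^0=c^2dt$, $e=e^1+ie^2=c\,\theta$ obeys
\[
de^0=2c\,{\rm Re}(\bar G\theta)\wedge dt,\qquad de=\tfrac12G\,\bar\theta\wedge\theta+c\,dt\wedge\big(\tfrac i2\omega\theta+s\bar\theta\big).
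\]
Denote the connection one-forms by $\beta=\Gamma^1{}_0+i\Gamma^2{}_0$ and $A=\Gamma^2{}_1$. For real functions $\alpha$ and $b$ take
\begin{equation}
\beta=2G\,dt+\frac{s\bar\theta+ib\,\theta}{c},\qquad iA=i\alpha\,dt+\frac{\bar G\theta-G\bar\theta}{2c}.
\label{conn}
\end{equation}
Cartan's first structure equation gives
\begin{align}
T^0&=de^0+{\rm Re}(\bar\beta\wedge e)=2b\,\theta^1\wedge\theta^2=ib\,\theta\wedge\bar\theta,\\
{\cal T}=T^1+iT^2&=de+iA\wedge e+\beta\wedge e^0=i\big(\alpha+\tfrac12\omega-b\big)\,dt\wedge e .
\end{align}
So the exact connections are those with $\alpha=\frac12\omega+b$, where $b$ is the function in (\ref{b}). The Levi-Civita connection has $b=0$ and $\alpha=-\frac12\omega$.

The curvature forms are $R^\beta=d\beta+iA\wedge\beta$ and $R^A=dA-{\rm Re}\,\beta\wedge{\rm Im}\,\beta$. From (\ref{rules}) and (\ref{conn}),
\begin{equation}
cR^\beta=P\,dt\wedge\theta+Q\,dt\wedge\bar\theta+C\,\theta\wedge\bar\theta,\qquad c^2R^A(\partial_1,\partial_2)=E,
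\label{curv}
\end{equation}
where
\begin{align}
P&=|s|^2-c\Delta c-|G|^2-b(\alpha+\tfrac12\omega)+i(Db+\Theta b),\label{P}\\
Q&=Ds+\big[\Theta+i(\alpha+b-\tfrac12\omega)\big]s-2cG_{\bar z}+G^2,\\
C&=s_z-ib_{\bar z}+ibG/c,\\
E&=c\Delta c-|G|^2+|s|^2-b^2.\label{E}
\end{align}

Suppose that an exact connection is flat. The difference and the sum of $E=0$ and ${\rm Re}\,P=0$ give
\begin{equation}
2c\Delta c=-b\omega,\qquad |G|^2+\big(b+\tfrac14\omega\big)^2=|s|^2+\tfrac1{16}\omega^2 .
\label{flat1}
\end{equation}
For a flat connection the first Bianchi identity reads
\begin{equation}
0=d{\cal T}+iA\wedge{\cal T}+\beta\wedge T^0=i\,(c\,\omega_{\bar z}+2bG)\,dt\wedge\theta\wedge\bar\theta .
\label{flat2}
\end{equation}
Inserting (\ref{flat2}) and $s_z=\mu_{\bar z}$ into $C=0$, we find
\begin{equation}
(\Theta-2ib)_{\bar z}=0 .
\label{flat3}
\end{equation}

Let the condensate fill the plane, with $c$, $1/c$ and $\nabla v$ bounded at each time. Then $b$ is bounded by (\ref{flat1}). By (\ref{flat3}) and Liouville's theorem, $\Theta$ and $b$ depend on $t$ only. At a given time there are two cases.

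If $b\ne0$, then (\ref{flat2}) gives $\omega=-4b\ln(c/c_0)$ for a constant $c_0>0$, and (\ref{flat1}) gives $c\Delta c=2b^2\ln(c/c_0)$. Therefore
\[
\Delta(c-c_0)^2=2|G|^2+2(c-c_0)\Delta c
\]
is a sum of two nonnegative terms. A bounded subharmonic function on the plane is constant, so both terms vanish. Hence $c=c_0$ and $\omega=0$.

If $b=0$, then $c$ is harmonic and bounded, hence constant. Equation (\ref{flat1}) gives $s=0$, and (\ref{flat2}) shows that $\omega$ is constant.

In both cases $q$ is uniform in space. Since $Dq=0$, it is also constant in time. If the vorticity is nonzero anywhere, the first case therefore never occurs. Conversely, if $b=s=G=0$ and $\omega=\omega(t)$, then $\beta=0$ and $A=\frac12\omega(t)\,dt$, which is flat. This proves the following.

\begin{theorem}
Let a two-dimensional condensate fill the plane during a time interval, with $c$, $1/c$ and $\nabla v$ bounded at each time and $\omega\not\equiv0$. An exact connection is teleparallel if and only if
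\[
b=0,\qquad \rho=\rho(t),\qquad v=\mu(t)z+v_0(t).
\]
In particular, teleparallelism forces the Magnus force to vanish. On an arbitrary domain, an exact teleparallel connection requires $|\nabla c|^2\le|s|^2+\omega^2/16$ at every point.
\end{theorem}

At the edge of a Thomas--Fermi cloud $c^2$ vanishes linearly and $|\nabla c|$ is unbounded. Such a cloud, with bounded velocity gradient, has no exact teleparallel connection. Theorem 1 still applies to it.

\section{Riemannian curvature in BEC and the acoustic lens}

In this section we study phonon rays, which are the null geodesics of $g$. We begin with the local deviation equation and then pass to the global behaviour of the rays.

Let $X=e_0+n$ be tangent to a ray at some event, where $e_0=u/c^2$ and $n$ is a unit spatial vector. We represent $n$ by a complex number of modulus one and put $m=in$. The transverse separation $y$ of neighbouring rays obeys
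\begin{equation}
\frac{d^2y}{d\lambda^2}+{\cal R}\,y=0,\qquad {\cal R}=g\big(R(m,X)X,m\big),
\end{equation}
where $\lambda$ is the affine parameter and $R$ is the Levi-Civita curvature. The lens is locally diverging if ${\cal R}<0$. We have ${\cal R}={\rm Re}[\bar mR^\beta(m,X)]+R^A(m,X)$. With $b=0$ and $\alpha=-\omega/2$, equation (\ref{curv}) gives
\begin{gather*}
{\rm Re}[\bar mR^\beta(m,e_0)]=\frac{-P+{\rm Re}(Q\bar n^2)}{c^4},\qquad R^A(m,n)=-\frac{E}{c^4},\\
R^A(m,e_0)={\rm Re}[\bar mR^\beta(m,n)]=\frac{2\,{\rm Re}(\bar nC)}{c^3}.
\end{gather*}
The first equality in the second line is the pair symmetry of the Riemann tensor. Here $C=\frac14\Delta v$, and $P+E=2(|s|^2-|G|^2)$ by (\ref{P}) and (\ref{E}). Adding the four terms gives the next result.

\begin{theorem}
For every two-dimensional condensate flow, steady or not,
\begin{align}
c^4{\cal R}={}&2\big(|\nabla c|^2-|s|^2\big)+c\,{\rm Re}(\bar n\,\Delta v)\nonumber\\
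&+{\rm Re}\Big[\bar n^2\big(Ds+(\Theta-i\omega)s-2cG_{\bar z}+G^2\big)\Big].
\end{align}
The mean of ${\cal R}$ over the directions $n$ is $2(|\nabla c|^2-|s|^2)/c^4$. The lens is therefore diverging on average exactly where $|s|>|\nabla c|$.
\end{theorem}

For constant $c$ the curvature was computed in \cite{FV}, and the negative mean is familiar from warp-drive metrics \cite{SSV}. The mean does not contain the vorticity, and ${\cal R}=0$ for the teleparallel flows of Theorem 2. So the divergence is caused by shear and not by torsion. The two are linked in \cite{GA} because the constraint $\partial_1\partial_2\phi=\Omega/2$ ties the shear to the rotation.

The sign of ${\cal R}$ depends on the conformal factor of $g$. The occurrence of foci does not, and we now examine it. Let the flow be steady and subsonic, so that $W=c^2-|v|^2>0$. Along a future-directed null curve $dt=d\ell-\eta$, where $\ell$ is arc length in the optical metric $\gamma$ and
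\begin{equation}
\gamma=\frac{|dx|^2}{W}+\eta\otimes\eta,\qquad \eta=\frac{v\cdot dx}{W},\qquad d\eta=B\,{\rm vol}_\gamma .
\end{equation}
By Fermat's principle the rays are the curves of geodesic curvature $B$ in the metric $\gamma$ \cite{GHWW}. We call $B$ the \emph{Magnus field} of the phonons. It vanishes exactly when all rays can be retraced backwards, which is the condition for $g$ to be locally static \cite{U}. For constant $c$ it equals $\omega$ to first order in $v$.

Let $K$ be the Gauss curvature of $\gamma$ and $\nu$ the left unit normal of a ray. A displacement $y\nu$ changes the geodesic curvature by $y''+(K+B^2)y$, where the prime is $d/d\ell$. For a neighbouring ray this change must equal $y\,\partial_\nu B$. Hence
\begin{equation}
y''+Uy=0,\qquad U=K+B^2-\partial_\nu B .
\label{jac}
\end{equation}
Two zeros of a nonzero solution are conjugate points: rays leaving one are focused at the other.

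We use the averaging argument of Green, which has been applied to magnetic flows on closed manifolds \cite{Hopf}. Here the surface is the whole plane and the circulation at infinity may be nonzero. We call a smooth steady subsonic flow \emph{localized} if, for some $c_\infty>0$,
\begin{equation}
|\partial^jv|+|\partial^j(c-c_\infty)|=O(r^{-1-j}),\qquad j=0,1,2,\quad r=|x|\to\infty .
\label{decay}
\end{equation}
Then $\gamma$ is uniformly equivalent to the Euclidean metric, and so it is complete. Define
\begin{equation}
I[\chi]=\int\Big[(K+B^2)\chi^2-\tfrac12|d\chi|_\gamma^2\Big]{\rm vol}_\gamma,\qquad
\Lambda=\sup_{0\neq\chi\in C_c^\infty}\frac{I[\chi]}{\int\chi^2\,{\rm vol}_\gamma}.
\label{Lam}
\end{equation}

Suppose that no ray segment of length $L$ contains a pair of conjugate points. By Sturm theory, $\int_0^L(f'^2-Uf^2)\,d\ell\ge0$ on every such segment whenever $f(0)=f(L)=0$. Take $f=\sin(\pi\ell/L)\,\chi(x(\ell))$ and integrate over all initial points and directions with the Liouville measure. The ray flow preserves this measure, so at each $\ell$ we may integrate over the current point and direction instead. The averages of $\chi'$ and $\partial_\nu B$ over directions vanish, and that of $\chi'^2$ is $\frac12|d\chi|_\gamma^2$. The result is
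\begin{equation}
I[\chi]\le\frac{\pi^2}{L^2}\int\chi^2\,{\rm vol}_\gamma,\qquad\hbox{hence}\qquad \Lambda\le\frac{\pi^2}{L^2}.
\label{green}
\end{equation}

We next show that $\Lambda>0$ for every nontrivial localized flow. By (\ref{decay}), $K=O(r^{-3})$ and $B=O(r^{-2})$, and the circle $r=R$ has total geodesic curvature $2\pi+O(1/R)$. The Gauss--Bonnet theorem gives $\int K\,{\rm vol}_\gamma=0$. Let $\chi_R$ be a smoothing of the function equal to $1$ for $r\le R$, to $2-\ln r/\ln R$ for $R\le r\le R^2$, and to $0$ beyond. Its Dirichlet integral is $O(1/\ln R)$, so
\begin{equation}
\lim_{R\to\infty}I[\chi_R]=\int B^2\,{\rm vol}_\gamma .
\end{equation}
Thus $\Lambda>0$ unless $B\equiv0$.

If $B\equiv0$, then $v=W\nabla\psi$ for a function $\psi$ with $\nabla\psi=O(1/r)$, and continuity gives $\nabla\cdot(\rho W\nabla\psi)=0$. Let $\psi_R$ be the value of $\psi$ at some point of the annulus $R\le r\le2R$. On that annulus $|\psi-\psi_R|$ is bounded independently of $R$. Take a cutoff $\zeta\ge0$ equal to $1$ for $r\le R$ and to $0$ for $r\ge2R$, with $|\nabla\zeta|\le2/R$. Multiplying the equation by $\zeta(\psi-\psi_R)$ and integrating by parts,
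\begin{align*}
\int\zeta\rho W|\nabla\psi|^2d^2x&=-\int\rho W(\psi-\psi_R)\nabla\psi\cdot\nabla\zeta\,d^2x\\
&\le{\rm const}\Big(\int_{R\le r\le 2R}|\nabla\psi|^2d^2x\Big)^{1/2}.
\end{align*}
The right side is bounded in $R$, so $\nabla\psi$ is square integrable. The right side then tends to zero, and therefore $v\equiv0$.

In that case $K=c^2\Delta\ln c$. If $c$ is not constant, Liouville's theorem gives $K\not\equiv0$, and we can pick $\varphi\in C^\infty_c$ with $\int K\varphi\,{\rm vol}_\gamma>0$. As $R\to\infty$,
\[
I[\chi_R+\epsilon\varphi]\to2\epsilon\int K\varphi\,{\rm vol}_\gamma+O(\epsilon^2),
\]
which is positive for small $\epsilon>0$. Again $\Lambda>0$. Together with (\ref{green}) this proves the following.

\begin{theorem}
Consider a steady, subsonic, localized condensate flow on the plane. Its Magnus field $B$ vanishes identically only if $v\equiv0$. Unless the condensate is uniform and at rest, the number $\Lambda$ in (\ref{Lam}) is positive, and for every $L>\pi/\sqrt\Lambda$ some ray segment of optical length $L$ contains a pair of conjugate points.
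\end{theorem}

No such flow is therefore a purely diverging lens, and none that is in motion expels its Magnus field.

A true analogue of the Meissner effect does occur once a core is allowed. Consider a steady circular flow with speed $v(r)>0$ on $r>0$, and $V=0$. Then $B=0$ if and only if $rv/W$ is a constant $\tau>0$. Putting $\xi=\tau v/r$, this says
\begin{equation}
v=\frac{r\xi}{\tau},\qquad c^2=\frac{r^2}{\tau^2}\,\xi(1+\xi).
\end{equation}
Continuity holds automatically. The Euler equation $d(c^2)/dr=v^2/r$ becomes $r(1+2\xi)\,d\xi/dr=-\xi(2+\xi)$, whose general positive solution is
\begin{equation}
\xi(2+\xi)^3=\frac{r_0^2}{r^2},\qquad r_0>0 .
\label{vortex}
\end{equation}
At infinity $c^2$ tends to $c_\infty^2=r_0^2/8\tau^2$ and the circulation tends to $2\pi\tau c_\infty^2$. The opposite sense of rotation follows by reflection. Hence, for each $c_\infty$ and each nonzero circulation, \emph{there is exactly one untrapped subsonic circular vortex whose Magnus field vanishes for all $r>0$}.

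This vortex is rotational everywhere: its vorticity is $(\tau/r)\,dW/dr$, and $W=r_0^2/[\tau^2(2+\xi)^3]$ has positive derivative. Its density vanishes linearly at $r=0$, which is why Theorem 4 does not apply. The whole flux $\oint\eta=2\pi\tau$ sits in the core, as for an Aharonov--Bohm solenoid. The irrotational vortex does not have this property, because its $rv$ is constant while its $W$ is not.

\section{Conclusions}

Acoustic torsion gives an exact description of sound on any barotropic flow. The torsion is traceless and is given by the vorticity. When it has no time component, exactness is equivalent to the cancellation of the Magnus force, so the cancellation proposed in \cite{GA} for a constrained flow holds for all flows. Teleparallelism is far more restrictive: for a rotating condensate filling the plane it allows only uniform clouds in rigid rotation and dilation.

As in \cite{GA}, the cancellation concerns autoparallels, and we do not claim that vortices or phonons follow these curves. Its observable counterpart for phonons is the field $B$, which cannot be removed from a localized flow but is expelled from the vortex (\ref{vortex}). All our results are hydrodynamic and neglect quantum pressure and the elasticity of the vortex lattice. We have not extended Theorem 4 to unsteady flows or to flows with ergoregions.

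\end{document}
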